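\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Near}{\mathsf{Near}}
\newcommand{\Merge}{\mathsf{Merge}}

\title{How clusters freeze and burn on some amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In frozen percolation the edges of a graph open at random times, and a cluster stops growing at the moment it becomes infinite. This process is known to exist on the $3$-regular tree and not to exist on $\Z^2$. We show that amenability is not the obstruction. The process exists on every unimodular transitive graph in which, for some $a<1$ and all large $n$, sets of $n$ vertices have a boundary of size at least
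\[ n\,(\log\log\log n)^{-a}. \]
This includes Cayley graphs of some solvable groups and of some groups of intermediate growth. Under a much weaker condition, satisfied by the lamplighter group over $\Z^2$, we construct the forest fire in which exactly the infinite clusters burn, together with a stationary version whose clusters are finite but have infinite mean size.
\end{abstract}

\section{Introduction}

A simple way to hold a growing percolation configuration at its critical point is to stop each cluster as soon as it becomes infinite. This rule, called \emph{frozen percolation}, was introduced by Aldous~\cite{Aldous} as a model of gelation. Let $G=(V,E)$ be an infinite, connected, locally finite graph, and give its edges independent \emph{labels} $(U_e)_{e\in E}$, uniform on $[0,1]$. The edge $e$ tries to open at time $U_e$, and succeeds unless one of its endpoints already lies in an infinite cluster. The set $A$ of edges that eventually open should thus satisfy, for every $e\in E$,
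\begin{equation}\label{eq:frozen}
e\in A \quad\Longleftrightarrow\quad \text{no endpoint of $e$ lies in an infinite cluster of } \{f\in A : U_f<U_e\}.
\end{equation}
Since the labels are dense, \eqref{eq:frozen} is not a recursive definition. It is an equation, and it may have no solution. Aldous solved it on the $3$-regular tree by an explicit computation. His solution is not a function of the labels~\cite{RST}, so what one looks for in general is a coupling of $U$ and $A$. In the other direction, Benjamini \& Schramm observed that there is no solution on $\Z^2$, see~\cite[Section 3]{BT}. The case of $\Z^d$ with $d\ge3$ is open~\cite[Section 2.1]{RSY}. To our knowledge the process has not been constructed on any amenable transitive graph with $p_c<1$. One might suspect that amenability, which forces uniqueness of the infinite cluster in ordinary percolation, rules it out. We show that it does not.

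Throughout this work $G$ is transitive, of degree $\Delta$, and its automorphism group is unimodular, as is the case for every Cayley graph. We fix a vertex $o$, and \emph{invariant} means invariant in law under the automorphisms of $G$. For $W\subset V$, let $\partial W$ be the set of vertices outside $W$ with a neighbour in $W$. The isoperimetric profile of $G$ is
\[ \varphi(n)=\min\left\{\frac{|\partial W|}{|W|} : 1\le |W|\le n\right\}, \]
so that $G$ is amenable exactly when $\varphi(n)\to0$. We allow this, provided that the convergence is slow. Writing $\log_{(k)}$ for the logarithm iterated $k$ times, we consider the condition
\begin{equation*}
\text{there is } a\in(0,1) \text{ such that }\quad \varphi(n)\ge (\log_{(k)} n)^{-a}\quad\text{for all $n$ large enough.}\tag{$\mathrm I_k$}
\end{equation*}

\begin{thm}[Frozen percolation exists]\label{thm:frozen}
If $G$ satisfies $(\mathrm I_3)$, then the labels can be coupled with a random set $A\subset E$ in such a way that:
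\begin{enumerate}[label=\upshape(\roman*)]
\item almost surely, \eqref{eq:frozen} holds for every edge;
\item the pair $(U,A)$ is invariant;
\item for every $t\in(0,1)$, conditionally on $(U_e\wedge t)_{e\in E}$ and on $\{e\in A:U_e\le t\}$, the labels larger than $t$ are independent and uniform on $(t,1)$.
\end{enumerate}
In particular, frozen percolation exists on the Cayley graphs of a solvable group, and on a Cayley graph of a group of intermediate growth.
\end{thm}

The examples come from two theorems of Erschler on the F\o lner function, defined by $\mathrm{Fol}(r)=\min\{n:\varphi(n)\le 1/r\}$. Put $L_0=\Z^2$ and let $L_{k+1}=(\Z/2\Z)\wr L_k$ be the lamplighter group over $L_k$. These groups are solvable, hence amenable. By~\cite{Er03}, on any Cayley graph of $L_k$ we have $\log_{(k)}\mathrm{Fol}(r)\ge cr^2$ for some $c>0$ and all large $r$. Thus $L_k$ satisfies $(\mathrm I_k)$, with any $a>1/2$. By~\cite{Er06}, any given function is eventually exceeded by the F\o lner function of some group of intermediate growth. All these graphs have $p_c<1$, as does every transitive graph of superlinear growth~\cite{DGRSY}, so clusters really do freeze.

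\paragraph{Forest fires.}
The same question arises for the \emph{infinite-parameter forest fire} of van den Berg \& Brouwer~\cite{BB}, an idealisation of the Drossel--Schwabl model of self-organised criticality~\cite{DS}. Each vertex carries an independent Poisson clock of rate one and becomes occupied when its clock rings. An occupied cluster is emptied at the moment it becomes infinite. Formally, we ask for a process $(\eta_t)$ of subsets of $V$, c\`adl\`ag at each vertex, such that almost surely, for all $t$ and $v$,
\begin{equation}\label{eq:fire}
v\in\eta_t\quad\Longleftrightarrow\quad \text{$v$ rings at time $t$, or $v$ lies in a finite cluster of $\eta_{t-}$}.
\end{equation}
We also require that, for each $t$, the rings after time $t$ be independent of the rings and configurations before time $t$. Kiss, Manolescu \& Sidoravicius~\cite{KMS}, building on~\cite{BB}, proved that on $\Z^2$ no such process starts from the empty configuration.

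\begin{thm}[Forest fires exist and have a critical stationary state]\label{thm:fire}
Suppose that $G$ satisfies $(\mathrm I_1)$, for instance that it is a Cayley graph of $(\Z/2\Z)\wr\Z^2$. Then there is an invariant infinite-parameter forest fire $(\eta_t)_{t\ge0}$ started from the empty set, and there is an invariant and stationary one $(\eta_t)_{t\in\R}$. In both, almost surely, all the clusters of $\eta_t$ are finite for all $t$. In the stationary one, the cluster $C$ of $o$ at time $0$ satisfies
\[ \P(|C|\ge n)\ge c/n\qquad\text{for some $c>0$ and all $n\ge1$.} \]
\end{thm}

Forest fires with a positive rate of lightning were constructed by D\"urre~\cite{Durre}, and stationary versions by Stahl~\cite{Stahl}. Crane~\cite{Crane} built a fire without lightning on a tree-like structure arising from the mean-field model. It is also known that non-amenable unimodular graphs~\cite{AST} and high-dimensional lattices~\cite{ADKS} recover quickly from a \emph{single} fire. A construction has to control infinitely many successive ones.

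To prove both theorems we freeze, or burn, the infinite clusters only at the multiples of a small $\delta$, and let $\delta\to0$. What could go wrong is that very large finite clusters occupy a positive fraction of space for a positive time, since in the limit they would be infinite without being stopped. Isoperimetry forces such clusters to be close to one another, so that they can be joined by a local modification of moderate cost. But mergers of large clusters are rare, because the smaller partner doubles in size. For frozen percolation there is an extra difficulty: the modification has to tunnel through frozen clusters without changing the history elsewhere.

Playing a bound on the contacts between large clusters against the cost of a modification is a familiar strategy in Bernoulli percolation. Such bounds go back to Aizenman, Kesten \& Newman~\cite{AKN}, and the strategy was used on amenable groups by Hutchcroft~\cite{Hut} and by Hermon \& Hutchcroft~\cite{HH}. Their arguments rely on independence and positive association, which are not available here. Our use of mass transport follows~\cite{BLPS}. The method gives nothing when $\varphi(n)$ is of order $1/\log n$ or smaller, and in particular it leaves the case of $\Z^d$ open.

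\section{Freezing estimates}

We repeatedly use the \emph{mass transport principle}~\cite[Chapter 8]{LP}: if each vertex sends non-negative masses to other vertices in an invariant way, then the expected mass sent by $o$ equals the expected mass received by $o$. We begin with a geometric estimate which serves for both models.

\subsection{Isoperimetry and neighbouring clusters}

\begin{lem}\label{lem:near}
Let $\mathcal C$ be a random family of disjoint sets, each of at most $N$ vertices, and let $S\subset V$ be a random set, with $(\mathcal C,S)$ invariant. For an integer $R\ge1$, let $\Near$ be the event that two distinct members of $\mathcal C$ are joined to $o$ by paths of $G$ of length at most $R$ which avoid $S$. Then, with $\phi=\varphi(N(\Delta+1)^R)$,
\[ \P\Big(o\in\bigcup\mathcal C\Big)\le(1+\phi)^{-R}+\frac{3\Delta}{\phi}\big(\P(\Near)+\P(o\in S)\big). \]
\end{lem}

\begin{proof}
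For $C\in\mathcal C$ and $0\le r\le R$, let $W_r(C)$ be the set of vertices joined to $C$, and to no other member of $\mathcal C$, by a path of length at most $r$ avoiding $S$. For fixed $r$ these sets are disjoint, and each has at most $N(\Delta+1)^R$ vertices. Let $w_r$ be the probability that $o$ lies in one of them, and put $b=\P(\Near)+\P(o\in S)$.

Fix $r<R$. Let each vertex of $W=W_r(C)$ send mass $1/|W|$ to each vertex of $W\cup\partial W$. The expected mass sent by $o$ is at least $(1+\phi)w_r$. The mass received by $o$ is the number of $C$ such that $o\in W_r(C)\cup\partial W_r(C)$, which is at most $\Delta+1$ by disjointness. If $o\notin S$ and $\Near$ fails, there is at most one such $C$, and then $o\in W_{r+1}(C)$. Hence
\[ (1+\phi)w_r\le w_{r+1}+(\Delta+1)b. \]
Iterating gives $w_0\le(1+\phi)^{-R}+(\Delta+1)b/\phi$. It remains to note that $W_0(C)=C\setminus S$ and that $\phi\le\Delta$.
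\end{proof}

We apply this scale by scale. Assuming $(\mathrm I_k)$, fix $a'\in(a,1)$ and define $n_j$ and $R_j$, for $j\ge1$, by
\begin{equation}\label{eq:scales}
\log_{(k)} n_j=2^j\qquad\text{and}\qquad R_j=\lceil 2^{a'j}\rceil.
\end{equation}

\begin{lem}\label{lem:scales}
Assume $(\mathrm I_k)$. There is $j_0$ such that the following holds for all $J\ge j_0$. Let $I$ be an interval of length at most one, let $(\omega_s)_{s\in I}$ be a process of subgraphs of $G$, and let $C_s$ be the cluster of $o$ in $\omega_s$ (empty if $o\notin\omega_s$). Let $S_{s,j}\subset V$ be random sets, jointly invariant with $\omega_s$. Denote by $\Near_{s,j}$ the event that two distinct finite clusters of $\omega_s$, each with at least $n_j$ vertices, are joined to $o$ by paths of $G$ of length at most $R_j$ avoiding $S_{s,j}$. If
\begin{equation}\label{eq:goal}
\int_I\big(\P(\Near_{s,j})+\P(o\in S_{s,j})\big)\,\d s\le4^{-j}
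\end{equation}
for all $j\ge J$, then $\int_I\P(n_J\le|C_s|<\infty)\,\d s\le 26\Delta\,2^{-J}$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:near}, with $R=R_j$, to the clusters whose size lies in $[n_j,n_{j+1})$. For large $j$ we have $n_{j+1}(\Delta+1)^{R_j}\le n_{j+1}^2\le n_{j+2}$, so that $\phi\ge2^{-a(j+2)}$. Since $a'>a$, this gives $(1+\phi)^{-R_j}\le2^{-j}$ for large $j$. Therefore
\[ \int_I\P(n_j\le|C_s|<n_{j+1})\,\d s\le2^{-j}+3\Delta\,2^{j+2}\,4^{-j}\le13\Delta\,2^{-j}, \]
and we sum over $j\ge J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:frozen}}\label{sec:frozen}

Fix $\delta>0$ and call the multiples of $\delta$ in $(0,1)$ the \emph{rounds}. We define freezing times $(\tau_v)_{v\in V}$ by induction over the rounds. At round $r$, let $H_r$ be the graph made of the vertices not frozen earlier and of the edges between them with label at most $r$. Its infinite components, viewed as graphs, are the \emph{frozen clusters} of round $r$, and we set $\tau_v=r$ for their vertices. We set $\tau_v=1$ for the vertices which remain after the last round.

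For $s\in(0,1)$, let $\omega_s$ be the graph made of the vertices with $\tau_v>s$ and of the edges between them with label at most $s$, and let $C_s$ be the cluster of $o$ in $\omega_s$. The cluster of a vertex only grows until that vertex is frozen.

Adding or removing finitely many edges whose endpoints lie in finite components does not alter the infinite components of a graph. By induction over the rounds, this gives the following property.

\medskip\noindent\textbf{Stability.} \emph{If we change the labels of finitely many edges, all of whose endpoints satisfy $\tau\ge r$, then each round strictly before $r$ freezes the same vertices as before.}
\medskip

Let $\Merge_s(e,n)$ be the event that the endpoints of $e$ lie in two distinct finite clusters of $\omega_s$, each with at least $n$ vertices.

\begin{lem}\label{lem:merge}
For all $\delta$ and $n$ we have $\sum_{e\ni o}\int_0^1\P(\Merge_s(e,n))\,\d s\le4/n$.
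\end{lem}

\begin{proof}
Call $e$ a \emph{large merger} if, just before time $U_e$, its endpoints lie in two distinct finite unfrozen clusters with at least $n$ vertices each. Let $M_s$ be the event $\Merge_s(e,n)$ for the process run without the edge $e$. These events are independent of $U_e$, and the two processes agree before time $U_e$. Since $\Merge_s(e,n)$ forces $U_e>s$, it is contained in $M_s$. Thus
\[ \int_0^1\P(\Merge_s(e,n))\,\d s\le\P(M_{U_e})=\P(e\text{ is a large merger}). \]
Let each endpoint of a large merger send mass $1/|C|$ to every vertex of the smaller cluster $C$ (of both clusters, if their sizes are equal). Each time a vertex receives mass, its cluster at least doubles. It therefore receives at most $2\sum_{i\ge0}2^{-i}/n=4/n$ in total, and we conclude by mass transport.
\end{proof}

Now fix $q\in(0,1/2)$ and $s\in[q,1-q]$. In the rest of this section $\kappa$ denotes a constant which depends only on $\Delta$ and $q$, and may change from line to line. Call a label \emph{early} if it is at most $s$ and \emph{late} otherwise. Suppose that we are given a fixed finite set $F$ of edges, with a prescription, early or late, for each of them. If every configuration of an event $\mathcal E$ falls in $\mathcal E'$ whenever the labels of $F$ are changed as prescribed, then resampling these labels shows that
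\begin{equation}\label{eq:cost}
\P(\mathcal E)\le q^{-|F|}\,\P(\mathcal E').
\end{equation}

Removing a vertex from a frozen cluster may cut other vertices off from infinity, and these would then no longer freeze. For a finite set $B\subset V$, let $Z(B)$ be the union of $B$ and of all the finite components of $K\setminus B$, where $K$ ranges over the clusters frozen by time $s$. The next estimate is proved in Section~\ref{sec:dangling}.

\begin{lem}\label{lem:dangling}
For every $\delta$, every finite non-empty set $B\subset V$ and every integer $m\ge2$,
\[ \P\big(|Z(B)|>2\Delta|B|m\big)\le\frac{\kappa^{|B|}}{\sqrt{\log m}}. \]
\end{lem}

\begin{prop}[Finite clusters are tight]\label{prop:frozen}
If $G$ satisfies $(\mathrm I_3)$, then for every $q\in(0,1/2)$,
\[ \sup_{\delta>0}\int_q^{1-q}\P(n\le|C_s|<\infty)\,\d s\xrightarrow[n\to\infty]{}0. \]
\end{prop}

\begin{proof}
We check~\eqref{eq:goal}, with $k=3$ and $S_{s,j}=\emptyset$, for all large $j$ and uniformly in $\delta$. Write $n=n_j$ and $R=R_j$, and put $m=\lfloor\sqrt{\log n}\rfloor$ and $M=4\Delta Rm$.

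On $\Near_{s,j}$ there are two distinct finite clusters $C$ and $C'$ of $\omega_s$, of size at least $n$, within distance $R$ of $o$. We can then find a self-avoiding path $\gamma=(v_0,\dots,v_\ell)$ in the ball of radius $R$ around $o$, with $\ell\le2R$, $v_0\in C$ and $v_\ell\in C'$, whose interior $B=\{v_1,\dots,v_{\ell-1}\}$ avoids $C\cup C'$. There are at most $(\Delta+1)^{3R}$ possible paths. By Lemma~\ref{lem:dangling}, outside an event of probability $\kappa^R/\sqrt{\log m}$, the set $Z=Z(B)$ has at most $M$ vertices for all of them. We modify the labels in two steps; if $\ell=1$ there is nothing to modify.

First make late all the edges with an endpoint in $Z$. We claim that each round $r\le s$ now freezes the same vertices as before, except those of $Z$. Indeed, if this holds for the earlier rounds, then the new graph at round $r$ consists of $H_r\setminus Z$ and of the vertices of $Z$, which are isolated. The finite components of $H_r$ give only finite components. For a frozen cluster $K$ of round $r$, all the components of $K\setminus Z$ are infinite by the definition of $Z$. This proves the claim. At time $s$, the vertices of $Z$ are thus unfrozen and isolated. The sets $C$ and $C'$ do not meet $Z$, so they are still clusters.

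Next make early the edges $v_0v_1,\dots,v_{\ell-2}v_{\ell-1}$. By stability this changes no round up to time $s$. Now $C\cup B$ and $C'$ are two distinct finite clusters at time $s$, so $\Merge_s(v_{\ell-1}v_\ell,n)$ occurs.

The set $Z\cup\{v_0\}$ is connected. Given $\gamma$, it therefore takes at most $(\Delta+1)^{2M}$ values with $|Z|\le M$, as one sees by walking around a spanning tree. For given $(\gamma,Z)$ we have modified a fixed set of at most $\Delta M$ edges. Summing~\eqref{eq:cost} over $(\gamma,Z)$ and using Lemma~\ref{lem:merge}, we get
\[ \int_q^{1-q}\P(\Near_{s,j})\,\d s\le\frac{\kappa^R}{\sqrt{\log m}}+\frac{\kappa^{Rm}}{n}. \]
Recall from~\eqref{eq:scales} that $\log\log\log n=2^j$ and $R=o(2^j)$. The first term equals $\exp(-(1/2+o(1))2^j)$ and the second equals $n^{-1+o(1)}$. Their sum is less than $4^{-j}$ for large $j$, and Lemma~\ref{lem:scales} applies.
\end{proof}

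\begin{proof}[Proof of Theorem~\ref{thm:frozen}]
The pair $(U,\tau)$ takes its values in the compact space $[0,1]^E\times[0,1]^V$, so it converges in distribution along some sequence $\delta\to0$. In this proof $(U,\tau)$ denotes the limit. It is invariant, and its labels are independent and uniform. The next two properties hold for every $\delta$ and define closed sets, so they hold almost surely in the limit.
\begin{enumerate}[label=(\alph*)]
\item If $e=uv$ and $U_e<\tau_u\wedge\tau_v$, then $\tau_u=\tau_v$.
\item If $\tau_v<1$, then there are arbitrarily long self-avoiding paths from $v$ whose vertices all have freezing time $\tau_v$ and whose labels are all at most $\tau_v$.
\end{enumerate}
Moreover, almost surely no label is equal to a freezing time. To see this, note that the labels are distinct and less than one. Let each vertex $v$ send unit mass to both endpoints of the edge with label $\tau_v$, if there is one. Each vertex sends at most two units, whereas by (b) an endpoint of such an edge receives infinite mass. So there is almost surely no such edge.

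Define $A=\{e=uv:U_e<\tau_u\wedge\tau_v\}$. We claim that almost surely, for all $v\in V$ and $t\in(0,1)$,
\begin{equation}\label{eq:claim}
v\text{ lies in an infinite cluster of }\{f\in A:U_f<t\}\quad\Longleftrightarrow\quad t\ge\tau_v.
\end{equation}
The implication from right to left follows from (b) and the absence of ties. For the converse, fix rationals $0<t_1<t_2<1$. Let $O_n$ be the event that $o$ belongs to a tree with $n$ vertices whose labels are all less than $t_1$ and whose freezing times are all greater than $t_2$. In the process with step $\delta$, this event implies $n\le|C_s|<\infty$ for all $s\in[t_1,t_2-\delta]$, since an infinite cluster would be frozen at the next round. As $O_n$ is open, its limiting probability is at most
\[ \frac1{t_2-t_1}\,\sup_{\delta>0}\int_{t_1}^{t_2}\P(n\le|C_s|<\infty)\,\d s, \]
which tends to $0$ by Proposition~\ref{prop:frozen}. Now suppose that the left side of~\eqref{eq:claim} holds for $v=o$ and some $t<\tau_o$. By (a), $\tau$ is constant on this infinite cluster. So $O_n$ occurs for all $n$, for any rationals $t<t_1<t_2<\tau_o$. This has probability zero, and \eqref{eq:claim} follows by invariance.

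Taking $t=U_e$ in~\eqref{eq:claim} gives (i), and (ii) is clear. For (iii), fix $t$, and note that for every $\delta$ the family $\tau\wedge t$ is a function of $U\wedge t$. Let $g$ and $h$ be continuous functions of finitely many coordinates, and let $\bar h(U)$ be the average of $h(U)$ when the labels larger than $t$ are resampled uniformly in $(t,1)$. Then, for every $\delta$,
\[ \E[g(U\wedge t,\tau\wedge t)\,h(U)]=\E[g(U\wedge t,\tau\wedge t)\,\bar h(U)]. \]
This identity passes to the limit because $\bar h$ is bounded and almost everywhere continuous. Since $\{e\in A:U_e\le t\}$ is almost surely a function of $(U\wedge t,\tau\wedge t)$, we obtain (iii).
\end{proof}

\subsection{Size of the dangling parts via pruning}\label{sec:dangling}

It remains to prove Lemma~\ref{lem:dangling}. We return to the process with step $\delta$, with $s\in[q,1-q]$ fixed, and only consider clusters frozen by time $s$. The argument is a quantitative form of the classical fact that an invariant percolation which tolerates deletions has no two-ended cluster, compare~\cite{LS}.

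A \emph{lobe} of an infinite connected graph $K$ is a finite set $D$ of vertices which is joined to $K\setminus D$ by exactly one edge of $K$. This edge is the \emph{stem} of $D$, and its endpoint outside $D$ is the \emph{base} of $D$. Both $D$ and $K\setminus D$ are connected, and it follows that two lobes are either disjoint or nested. The \emph{density} of an invariant family of lobes of frozen clusters is the expected number of its members with base $o$. It is at most $\Delta$. By mass transport, an invariant bijection between two families preserves the density.

\begin{lem}\label{lem:lobes}
For all $\delta$ and $m\ge2$, the density $p$ of the lobes with at least $m$ vertices is at most $\kappa/\sqrt{\log m}$.
\end{lem}

\begin{proof}
Write $K$ for the frozen cluster of $o$ when $\tau_o\le s$. If $D$ is a lobe with base $o$ and we make its stem late, then by stability the frozen cluster of $o$ becomes $K\setminus D$. Resampling each edge at $o$ in turn, we deduce that for any non-negative measurable function $g$,
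\begin{equation}\label{eq:prune}
\E\Big[\sum_{D\text{ with base }o}g(K\setminus D)\Big]\le\frac\Delta q\,\E\big[g(K)\ind{\tau_o\le s}\big].
\end{equation}

Call a lobe \emph{big} if it has at least $m$ vertices. The \emph{parent} $D^+$ of a lobe $D$ is the smallest lobe strictly containing it, if there is one, and $D$ is then a \emph{child} of $D^+$. Let $p_0$, $p_1$ and $p_2$ be the densities of the big lobes with no, exactly one, and at least two big children. The lobes of the first kind are disjoint, so $p_0\le1/m$ by mass transport. Sending unit mass from each big lobe to its parent gives $p_1+2p_2\le p=p_0+p_1+p_2$, whence $p_2\le1/m$.

Call a big lobe \emph{regular} if it has a parent and is the only big child of that parent. The map $D\mapsto D^+$ is injective on regular lobes, which have density $p_1$. The other big lobes thus have density at most $2/m$. Moreover the sets $D^+\setminus D$, for $D$ regular, are disjoint, because $D^+$ is the smallest big lobe containing any given vertex of $D^+\setminus D$. By mass transport,
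\begin{equation}\label{eq:collar}
\E\Big[\sum_{D\text{ regular, with base }o}|D^+\setminus D|\Big]\le1.
\end{equation}

We may assume that $p>8/\sqrt m$. Let $h$ be an integer with $1\le h\le\sqrt m$, and write $D^{(0)}=D$ and $D^{(i+1)}=(D^{(i)})^+$. Consider the big lobes $D$ for which $D^{(0)},\dots,D^{(h-1)}$ are all regular. By injectivity, the remaining big lobes have density at most $2h/m\le p/4$. By injectivity again and by~\eqref{eq:collar}, the expected sum of $|D^{(h)}\setminus D|$ over the lobes under consideration with base $o$ is at most $h$. Put $x=4h/p$. Markov's inequality shows that the big lobes $D$ for which $D^{(h)}$ exists and $|D^{(h)}\setminus D|\le x$ have density at least $p/2$.

If such a lobe has base $o$, then $D^{(1)}\setminus D,\dots,D^{(h)}\setminus D$ are $h$ distinct lobes of $K\setminus D$, which contain $o$ and have at most $x$ vertices. Apply~\eqref{eq:prune} with $g$ the number of lobes containing $o$ and having at most $x$ vertices. Letting each vertex of a lobe send unit mass to its base, we find
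\[ \frac{hp}2\le\frac\Delta q\,\E\Big[\sum_{D\text{ with base }o}|D|\,\ind{|D|\le x}\Big],
\qquad\text{that is,}\qquad
\frac{p^2}8\le\frac\Delta q\,\E\Big[\sum_{D\text{ with base }o}\frac{|D|}x\,\ind{|D|\le x}\Big]. \]
Now sum over the powers of two $h\le\sqrt m$, of which there are at least $\frac12\log m$. Each lobe contributes at most $2$ to the sum on the right. Hence $p^2\log m\le32\Delta^2/q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dangling}]
Let $F$ be the set of edges with an endpoint in $B$, so that $|F|\le\Delta|B|$. For a frozen cluster $K$, let $e_1,\dots,e_\ell$ be its edges in $F$, and delete them one after the other. At step $i$, the set of vertices newly cut off from infinity is either empty, or a lobe with stem $e_i$ of an infinite component of $K\setminus\{e_1,\dots,e_{i-1}\}$. These sets cover $K\cap Z(B)$. If all of them, for all $K$, have fewer than $m$ vertices, then $|Z(B)|\le|B|+|F|m\le2\Delta|B|m$.

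Suppose instead that one of them, obtained at step $i$ for $K$, has at least $m$ vertices. Make $e_1,\dots,e_{i-1}$ late. By stability, the infinite components of $K\setminus\{e_1,\dots,e_{i-1}\}$ are now frozen clusters, and so $e_i$ is the stem of a big lobe. A given edge is the stem of a big lobe with probability at most $2p$. Summing~\eqref{eq:cost} over the possible sets $\{e_1,\dots,e_{i-1}\}\subset F$ and edges $e_i\in F$, we obtain
\[ \P\big(|Z(B)|>2\Delta|B|m\big)\le|F|\,(2/q)^{|F|}\cdot2p, \]
and Lemma~\ref{lem:lobes} completes the proof.
\end{proof}

\section{Forest fires and self-organised criticality}

In this section we prove Theorem~\ref{thm:fire}. The process with step $\delta$ starts from the empty set at time $0$. Vertices become occupied when they ring, and at the rounds $\delta,2\delta,\dots$ all the infinite occupied clusters are burnt, that is, emptied. We write $\omega_s$ for the subgraph induced by the occupied vertices at time $s$, and $C_s$ for the cluster of $o$. Burnt vertices grow back, so there is no need to tunnel through anything: it suffices to avoid the most recent fires. This is why a weaker hypothesis is enough.

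\begin{prop}[Finite clusters are tight]\label{prop:fire}
If $G$ satisfies $(\mathrm I_1)$, then $\int_I\P(n\le|C_s|<\infty)\,\d s\to0$ as $n\to\infty$, uniformly over $\delta>0$ and over the intervals $I\subset[0,\infty)$ of length at most one.
\end{prop}

\begin{proof}
Let $\Merge_s(y,n)$ be the event that, at time $s$, the vertex $y$ is vacant and adjacent to two distinct clusters with at least $n$ vertices each, at least one of them finite. We first show that
\begin{equation}\label{eq:mergefire}
\int_I\P(\Merge_s(o,n))\,\d s\le4/n.
\end{equation}
By the compensation formula, the integral is the expected number of rings of $o$ at times $s\in I$ for which $\Merge_{s-}(o,n)$ occurs. At each such ring, let the ringing vertex send mass $1/|C|$ to every vertex of $C$, for each $C$ of minimal size among the adjacent clusters with at least $n$ vertices. Such a cluster is finite and at least doubles. A vertex thus receives at most $2/n$ during each period in which it stays occupied. The number of these periods meeting $I$ is at most one plus the number of its rings in $I$. Mass transport gives~\eqref{eq:mergefire}.

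We now check~\eqref{eq:goal} with $k=1$. Write $n=n_j$, $R=R_j$ and $\varepsilon=8^{-j}$. For $s\ge\varepsilon$, let $S_{s,j}$ be the set of vertices within distance one of a vertex burnt during $(s-\varepsilon,s]$. For $s<\varepsilon$ put $S_{s,j}=V$. A vertex must ring between two of its fires, so it burns on average at most three times in an interval of length two. Hence
\begin{equation}\label{eq:obstacle}
\int_I\P(o\in S_{s,j})\,\d s\le\varepsilon+3(\Delta+1)\varepsilon.
\end{equation}

On $\Near_{s,j}$ there is a path through $o$, of length at most $2R$ and avoiding $S_{s,j}$, from a finite cluster $C$ to another one $C'$, both of size at least $n$. Starting from $C$, fill in the vacant vertices of this path one after the other. Stop just before the first vertex $y$ which would connect the growing cluster of $C$ to another cluster of size at least $n$. Such a vertex exists since the path ends in $C'$. Let $Z$ be the set of vertices filled in. The cluster of $C$ is still finite, so adding $Z$ to $\omega_s$ produces a configuration in $\Merge_s(y,n)$.

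The vertices of $Z$ are vacant at time $s$ and were not burnt during $(s-\varepsilon,s]$, so they did not ring during this window. Suppose that we give each of them at least one ring in the window. No neighbour of $Z$ was in an infinite cluster at a round in the window. By induction over these rounds, the same vertices burn as before, and the new configuration at time $s$ is $\omega_s$ with $Z$ added. Resampling the clocks of $Z$ in the window produces such rings with probability $(1-\mathrm e^{-\varepsilon})^{|Z|}\ge(\varepsilon/2)^{2R}$. There are at most $\kappa^R$ possible pairs $(Z,y)$, with $\kappa$ depending only on $\Delta$. By~\eqref{eq:mergefire},
\[ \int_I\P(\Near_{s,j})\,\d s\le\kappa^R\,(2/\varepsilon)^{2R}\,\frac4n=\exp\big(O(j2^{a'j})-2^j\big). \]
Together with~\eqref{eq:obstacle}, this gives~\eqref{eq:goal} for large $j$, uniformly in $\delta$ and $I$. We conclude by Lemma~\ref{lem:scales}.
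\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fire}]
\emph{The fire started from the empty set.} Number the rings of each vertex in increasing order. For a ring of $v$ at time $x$, let $\beta(v,x)\in[x,\infty]$ be the first time from $x$ on at which $v$ burns in the process with step $\delta$. The law of the ring times does not depend on $\delta$, and $[0,\infty]$ is compact. So the ring times and the burning times converge jointly in distribution along some sequence $\delta\to0$, and by Skorokhod's representation we may assume that they converge almost surely. The limit is invariant, and we define
\[ \eta_t=\{v:\ x\le t<\beta(v,x)\text{ for some ring $x$ of $v$}\}. \]
Almost surely, the limit has the following four properties.
\begin{enumerate}[label=(\alph*)]
\item Let $x$ and $x'$ be rings of two equal or adjacent vertices $v$ and $v'$. If $\max(x,x')<\min(\beta(v,x),\beta(v',x'))$, then $\beta(v,x)=\beta(v',x')$.
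\item For $\theta<\infty$, let $K_\theta$ be the set of vertices having a ring with burning time $\theta$. Then all the components of $K_\theta$ are infinite.
\item If $K_\theta\ne\emptyset$, then no vertex rings at time $\theta$.
\item There are no times $t_1<t_2$ and infinite connected set of vertices each of which has a ring $x<t_1$ with burning time greater than $t_2$.
\end{enumerate}
Property (a) holds for every $\delta$ and defines a closed set. For (b), suppose that a burning time of $v$ converges to $\theta$, and fix $\ell$. For small $\delta$, the corresponding fire burns a self-avoiding path of length $\ell$ from $v$, and its time is the burning time of the last preceding ring of each vertex on that path. There are finitely many possible paths, and eventually at most two possible such rings for each vertex. One choice occurs infinitely often, which gives a path of length $\ell$ from $v$ in $K_\theta$.

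For (c), recall that the ring times are distinct, and fix a bounded interval $I$. For each $\theta\in I$, let every vertex of $K_\theta$ send unit mass to the vertex which rings at time $\theta$, if there is one. By (a), a vertex sends at most one plus the number of its rings in $I$. By (b), a vertex which receives mass receives an infinite amount. So no mass is sent. For (d), we may take $t_1$ and $t_2$ rational with $t_2-t_1\le1$. The event that $o$ belongs to a connected set of $n$ vertices with the stated property is open. In the process with step $\delta$, it implies $n\le|C_s|<\infty$ for all $s\in[t_1,t_2-\delta]$. Its probability thus tends to $0$ as $n\to\infty$, by Proposition~\ref{prop:fire}.

We now check~\eqref{eq:fire}. If $v$ rings at time $t$, then $\beta(v,t)>t$ by (c), so $v\in\eta_t$. With (a), this also shows that $v\in\eta_t$ exactly when its last ring up to time $t$ has burning time greater than $t$, so that $\eta$ is c\`adl\`ag at each vertex. If $v$ does not ring at time $t$ and $v\notin\eta_{t-}$, then $v\notin\eta_t$. Finally, consider a cluster of $\eta_{t-}$. Each of its vertices has a ring before $t$ with burning time at least $t$, and by (a) all these burning times have a common value $\theta\ge t$. If $\theta=t$, then $K_t\subset\eta_{t-}$ by (c), so the cluster is infinite by (b), and it is emptied at time $t$. If $\theta>t$, then the cluster is finite by (d), and it is contained in $\eta_t$. This proves~\eqref{eq:fire}. In the same way, (a) and (d) show that $\eta_t$ never has an infinite cluster.

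For each $t$ and each $\delta$, the rings after time $t$ are independent of the ring times and burning times truncated at $t$. This independence passes to the limit, and the truncated times determine the rings and the configurations before time $t$.

\medskip\emph{The stationary fire.} Take clocks on the whole of $\R$, and number the rings of each vertex by $\Z$, with the first positive one numbered $1$. Start the process with step $\delta$ at time $-T$, where $T$ is uniform on $[0,1/\delta]$ and independent of the clocks. For the unused rings $x<-T$, put $\beta(v,x)=x$. As $\delta\to0$ we have $T\to\infty$ in probability, so any given ring is used with probability tending to one. Proposition~\ref{prop:fire} applies conditionally on $T$, and the argument above produces a limit satisfying (a)--(d), hence~\eqref{eq:fire}. A time shift by $t$ changes the law of the process with step $\delta$ by at most $|t|\delta$ in total variation. This shift, with the renumbering of the rings, is continuous at every configuration with no ring at time $t$. The limit is therefore stationary. The independence property holds for $t\ge0$ as before, and then for all $t$ by stationarity.

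\medskip\emph{The lower bound.} In the stationary process, $\rho=\P(o\notin\eta_0)$ is positive since the clusters are finite. The times at which $o$ becomes occupied have intensity $\rho$. By stationarity there is no last such time, so each of them is followed by a fire, just before which the cluster of $o$ is arbitrarily large. Fix $n$ and put $N=\Delta n+1$. Each of these periods of occupation contains a first time at which the cluster of $o$ has at least $N$ vertices. By stationarity, these crossing times also have intensity $\rho$.

A crossing is caused by the ring of a vacant vertex $y$ adjacent to a cluster with at least $n$ vertices. Such a ring causes a crossing for at most $1+\Delta(N-1)\le\Delta N$ vertices, namely $y$ and the vertices of the adjacent clusters of size less than $N$. By mass transport and the compensation formula,
\[ \rho\le\Delta N\cdot\Delta\,\P(|C|\ge n), \]
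which is the required bound.
\end{proof}

\end{document}
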